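\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage{xcolor}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\FDR}{\mathrm{FDR}}
\newcommand{\FDP}{\mathrm{FDP}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\lt}{\mathrm L}
\newcommand{\rt}{\mathrm R}

\title{On the worst-case false discovery rate of one-sided Gaussian p-values: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
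\maketitle

\begin{abstract}
We give short proofs of the extremal results of Lyu and Wang (2026) on the
false discovery rate (FDR) of the Benjamini--Hochberg procedure for $K$
one-sided p-values with Gaussian dependence. In the monotone rank-one class at
level $0<q<1/2$, the largest FDR is $q$ for $K\le7$ and $21q/20$ for $K=8$. We
derive this from one counting lemma and Jensen's inequality, which together
replace the original enumeration of cases. The same lemma bounds the size of
the Simes test by $q+\binom K2q^2$ for every correlation matrix. It follows
that the global null is not least favorable in dimension eight when $q<1/560$.
We also reprove that it is least favorable for $K\le3$, and that the best
rank-one constant over all dimensions is twice the omega constant.
\end{abstract}

\section{Introduction}\label{sec:introduction}

The Benjamini--Hochberg (BH) procedure \citep{BH1995} at level $q$ keeps the
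false discovery rate (FDR) at or below $q$ when the $K$ p-values are
independent or positively regression dependent \citep{BY2001}. One-sided
Gaussian p-values can violate both assumptions, because their correlations may
be negative. It is then natural to ask how large the FDR can be, and whether
the worst case occurs when all null hypotheses are true.

\citet{LyuWang2026} study these questions in a model where each p-value is a
nondecreasing function of one coordinate of a Gaussian vector. Write $f_K(q)$
for the worst-case FDR in this model, $f_K^{(1)}(q)$ for the worst case over
rank-one covariance matrices, and $s_K(q)$ for the worst case under the global
null. Their Theorems~6.5 and~6.6 state that, for $0<q<1/2$,
\begin{equation}\label{eq:intro-rank}
 f_K^{(1)}(q)=q\quad(K\le7),\qquad
 f_8^{(1)}(q)=\frac{21}{20}q,\qquad
 \sup_{K\ge1}\frac{f_K^{(1)}(q)}q=2\omega,
\end{equation}
where $\omega e^\omega=1$. Their Corollaries~5.4 and~6.2 state that
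\begin{equation}\label{eq:intro-global}
 f_K(q)=s_K(q)\quad(K\le3,\ 0<q<1),\qquad
 f_8(q)>s_8(q)\quad(q\text{ sufficiently small}).
\end{equation}
We prove \eqref{eq:intro-rank} and \eqref{eq:intro-global} from the definition
of BH, without using any result of that paper. Two steps carry most of the
difficulty in the original proofs, and Lemma~\ref{lem:ladder} handles both.
It says that, as a null p-value grows, each successive rise in the number of
rejections needs one more rejected p-value that does not grow with it.

The first step is the upper bound for $K\le8$ in \eqref{eq:intro-rank}. The
original proof combines a harmonic-sum bound, an optimization over block sizes,
three lemmas on the tails, and a table of fifteen cases, five of which need
further treatment. We obtain a single inequality instead. Suppose that the true
nulls form blocks of sizes $a$ and $b$, and that $c$ alternatives move in one
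direction and $d$ in the other. Proposition~\ref{prop:rank-bound} shows that
the FDR can exceed $q$ only if
\[
 abcd>(c+d)^2,
\]
and it bounds the excess. The bound is exactly $q/20$ at
$(a,b,c,d)=(3,3,1,1)$. Below dimension eight, only one configuration up to
symmetry satisfies the displayed condition, and a few lines exclude it.

The second step is a bound on the size of the Simes test \citep{Simes1986} that
is uniform over correlation matrices. The original proof clusters the
coordinates, applies the positive-dependence Simes inequality in each cluster,
and uses Gaussian tail estimates between clusters. Proposition~\ref{prop:simes}
needs none of these and gives
\[
 s_K(q)\le q+\binom K2q^2.
\]
At $K=8$, this reduces the remainder from $q^{98/97+o(1)}$ to $28q^2$, and the
separation in \eqref{eq:intro-global} holds for all $q<1/560$.

Several ingredients come from earlier work. When all p-values grow together,
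Lemma~\ref{lem:ladder} is the familiar inequality behind FDR control under
positive dependence; see \citet{BY2001} and \citet[Lemma~3.2]{BR2008}. The
closest precedent is \citet[Appendix~E.3]{LyuWang2026}, where one p-value is
exempt from monotonicity. Our lemma allows any number of such p-values, which
is what makes a single formula possible. We also take from \citet{LyuWang2026}
the extremal construction, the harmonic-sum bound used for $2\omega$, the idea
of copying null p-values, and the observation linking the two tails in
dimension seven. Conditioning on Gaussian regression residuals is standard in
FDR analysis; see, for instance, \citet{FithianLei2022}.

Other bounds for the Gaussian Simes test address different regimes.
\citet{ChiRamdasWang2025} obtain $q+o(q)$ for a fixed matrix, and
\citet{Wei2026} proves the dimension-free bound $2eq$ for one-sided tests.
Neither gives the separation in \eqref{eq:intro-global}. \citet{Zhang2026}
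proves exact validity at small levels for two-sided tests. For FDR inflation
with a large number of tests, see \citet{Dobriban2026} and \citet{Lei2026}.

Section~\ref{sec:model} sets out the model, and Section~\ref{sec:ladder} proves
the counting lemma. Section~\ref{sec:global} contains the two results that
allow arbitrary correlation matrices. Section~\ref{sec:rank-one} proves
\eqref{eq:intro-rank} and the separation in dimension eight.

\section{Model and worst-case quantities}\label{sec:model}

Let $K\ge1$, $0<q<1$, and $h=q/K$. For $p\in[0,1]^K$, the BH rejection count is
\begin{equation}\label{eq:BH}
 R(p)=\max\bigl\{r\in\{0,\ldots,K\}:\ p_i\le rh\text{ for at least $r$ indices }i\bigr\}.
\end{equation}
By maximality, exactly $R=R(p)$ coordinates are at most $Rh$, and BH rejects
these. In particular, tied coordinates are rejected together, and a rejected
coordinate is at most $q$. If $F$ of the rejections are true nulls, the false
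discovery proportion is $\FDP=F/(R\vee1)$, and $\FDR=\EE[\FDP]$.

Let $X\sim N(0,\Sigma)$ for a possibly singular $K\times K$ correlation matrix
$\Sigma$, and let $\Phi$ be the standard normal distribution function. The true
nulls form a set $I_0$ of size $m_0\ge1$ and have p-values $P_i=\Phi(X_i)$. Each
remaining p-value, called an alternative, is $P_i=\psi_i(X_i)$ for a
nondecreasing map $\psi_i:\RR\to[0,1]$. We define $f_K(q)$ as the supremum of
the FDR over $\Sigma$, $I_0$, and the maps. Requiring
$\operatorname{rank}(\Sigma)=1$ gives $f_K^{(1)}(q)$, and requiring $m_0=K$
gives $s_K(q)$. When $m_0=K$, the FDR is $\PP(R>0)$, the size of the Simes test.
Taking $K$ copies of one true-null p-value shows that
\begin{equation}\label{eq:trivial}
 q\le s_K(q)\le f_K(q),\qquad q\le f_K^{(1)}(q)\le f_K(q).
\end{equation}

\section{A bound on rises of the rejection count}\label{sec:ladder}

Consider a Borel map $u\mapsto p(u)$ from $(0,1)$ to $[0,1]^K$, and write
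$R(u)=R(p(u))$. Call a coordinate \emph{exceptional} if it is not a
nondecreasing function of $u$. Let $A\subseteq(0,1)$ be a Borel set on which
$u\le hR(u)$. In our applications, $u$ is a true-null p-value that is rejected
on $A$.

Starting from $r_{-1}=0$, define
\[
 r_j=\min\{R(u):u\in A,\ u>r_{j-1}h\},\qquad j=0,1,\ldots,
\]
for as long as this set is nonempty. Since $R(u)\ge u/h$ on $A$, the sequence is
strictly increasing. It therefore ends at some $r_k$, and
$A\subseteq(0,r_kh]$. We call $r_0<\cdots<r_k$ the \emph{ladder} of $A$ and put
\[
 \gamma(A)=\sum_{j=1}^k\frac{r_j-r_{j-1}}{r_j}.
\]
If $A$ is empty, set $k=0$ and $\gamma(A)=0$.

\begin{lemma}\label{lem:ladder}
We have
\[
 \int_A\frac{\dd u}{R(u)}\le h\{1+\gamma(A)\}.
\]
If BH rejects at most $c$ exceptional coordinates at each point of $A$, then
$k\le c$. In particular, $\gamma(A)=0$ when $c=0$.
\end{lemma}

\begin{proof}
Assume that $A$ is nonempty. On $A\cap(r_{j-1}h,r_jh]$ we have $R\ge r_j$.
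Summing over $j=0,\ldots,k$ gives the integral bound.

Let $u_j$ attain the minimum defining $r_j$, and let $e_j$ be the number of
exceptional coordinates rejected at $u_j$. Since $r_{j-1}h<u_j\le r_jh$, we have
$u_0<\cdots<u_k$. Fix $j\ge1$ and look at the vector $p(u_{j-1})$. The
$r_j-e_j$ nonexceptional coordinates rejected at $u_j$ are at most $r_jh$ in
this vector, by monotonicity. So are the $e_{j-1}$ exceptional coordinates
rejected at $u_{j-1}$. Because $R(u_{j-1})<r_j$, definition \eqref{eq:BH} forces
$r_j-e_j+e_{j-1}<r_j$. Hence $e_0<\cdots<e_k\le c$, and $k\le c$.
\end{proof}

\section{Bounds involving the global null}\label{sec:global}

\subsection{A uniform bound for the Simes test}

After conditioning on the regression residuals of one coordinate, the
exceptional coordinates are those negatively correlated with it. Such a pair is
rarely small at the same time.

\begin{proposition}\label{prop:simes}
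For all $K\ge1$ and $0<q<1$, we have $q\le s_K(q)\le q+\binom K2q^2$.
\end{proposition}

\begin{proof}
The lower bound is in \eqref{eq:trivial}. Under the global null, let $B$ be the
event that $P_i\le q$ and $P_j\le q$ for some pair with $\Sigma_{ij}<0$. For
such a pair, $\PP(P_j\le q\mid P_i=u)$ is nondecreasing in $u$ and has mean $q$,
so its integral over $(0,q]$ is at most $q^2$. Thus $\PP(B)\le\binom K2q^2$.

Fix $i$ and condition on the residuals $Y_j=X_j-\Sigma_{ij}X_i$, which are
jointly independent of $X_i$. Then $P_i$ is still uniform, and at $P_i=u$ the
p-values are $p_j(u)=\Phi(Y_j+\Sigma_{ij}\Phi^{-1}(u))$. Only coordinates with
$\Sigma_{ij}<0$ are exceptional. Let $A$ be the set of $u$ at which $i$ is
rejected and $B$ fails. No exceptional coordinate is rejected on $A$, so
Lemma~\ref{lem:ladder} gives
\[
 \EE\left[\frac{\one\{i\text{ is rejected}\}}{R\vee1}\,\one_{B^c}\right]\le h.
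\]
Summing over $i$ yields $\PP(\{R>0\}\setminus B)\le q$.
\end{proof}

\subsection{At most two true nulls}

\begin{proposition}\label{prop:small}
If $m_0\le2$, then $\FDR\le s_K(q)$. Consequently, $f_K(q)=s_K(q)$ for $K\le3$
and $0<q<1$.
\end{proposition}

\begin{proof}
For $i\in I_0$, form $P^{(i)}$ by overwriting every alternative in $P$ with
$P_i$. This is a global-null vector in our model, so it suffices to show that
\[
 \FDP\le\frac1{m_0}\sum_{i\in I_0}\one\{R(P^{(i)})>0\}.
\]
If $i$ is rejected in $P$, the $R$ rejected coordinates remain at most $Rh$ in
$P^{(i)}$. The right side is therefore at least $F/m_0$, which settles the cases
$F=0$ and $R\ge m_0$. Otherwise $F=R=1$. Then some true-null p-value is at most
$h$, and the right side equals one. For $K\le3$, every configuration has
$m_0\le2$ or $m_0=K$.
\end{proof}

\section{Exact bounds under rank-one dependence}\label{sec:rank-one}

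Throughout this section, $0<q<1/2$. If $\Sigma$ has rank one, then each $X_i$
equals $Z$ or $-Z$ for one standard normal $Z$. With $U=\Phi(Z)$, the p-values
consist of
\begin{itemize}
\item $a$ true nulls equal to $U$ and $b$ true nulls equal to $1-U$;
\item $c$ alternatives nonincreasing in $U$ and $d$ alternatives nondecreasing
in $U$.
\end{itemize}
A constant alternative may be placed in either group. Conversely, every vector
of this form belongs to the rank-one class. Put $\ell=c+d$, so that
$K=m_0+\ell$ with $m_0=a+b$.

Whenever the block $U$ is rejected, $U\le q$ and hence $1-U>q$. The other block
is then not rejected, and
\begin{equation}\label{eq:tail}
 \FDP=a/R,\qquad a\le R\le a+\ell,\qquad U\le hR.
\end{equation}
These relations hold for arbitrary alternatives. The reflection
$U\mapsto1-U$ exchanges $(a,c)$ with $(b,d)$ and gives the corresponding
relations for the other block.

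\subsection{The construction and the separation in dimension eight}

The following example is that of \citet[Appendix~E.2]{LyuWang2026}, with a
slightly different choice of constants.

\begin{proposition}\label{prop:example}
Let $a,m\ge1$ be integers with $2a+2m\le K$. Then
\begin{equation}\label{eq:example}
 \frac{f_K^{(1)}(q)}q\ge\frac{2a}K\left(1+\sum_{j=1}^m\frac2{a+2j}\right).
\end{equation}
In particular, $f_8^{(1)}(q)\ge21q/20$.
\end{proposition}

\begin{proof}
Put $t_{-1}=0$ and $t_j=a+2j$ for $0\le j\le m$. For $1\le i\le m$, let
$D_i(u)=1$ if $u\le t_{i-1}h$, and $D_i(u)=t_ih$ otherwise. Take $a$ true nulls
in each block, the $2m$ monotone alternatives $D_i(U)$ and $D_i(1-U)$, and
$K-2a-2m$ alternatives equal to one.

Suppose that $t_{j-1}h<U\le t_jh$ with $0\le j\le m$. The p-values not exceeding
$q$ are $a$ copies of $U$, two copies of $t_ih$ for each $1\le i\le j$, and one
copy of $t_ih$ for each $i>j$. Exactly $t_j$ of them are at most $t_jh$. For
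$r>t_j$, at most $t_j+(r-t_j)/2<r$ of them are at most $rh$. Thus $R=t_j$ and
$\FDP=a/t_j$. Integrating over these intervals and their reflections gives
\eqref{eq:example}. For $(K,a,m)=(8,3,1)$, its right side is
$\frac34\cdot\frac75=\frac{21}{20}$.
\end{proof}

\begin{corollary}\label{cor:separation}
For $0<q<1/560$, we have $f_8(q)>s_8(q)$.
\end{corollary}

\begin{proof}
Propositions~\ref{prop:simes} and~\ref{prop:example} give
$s_8(q)\le q+28q^2<21q/20\le f_8(q)$.
\end{proof}

\subsection{One inequality for all configurations}

Let $A_\lt$ be the set of values of $U$ at which the block $U$ is rejected, and
let $A_\rt$ be the set of values of $1-U$ at which the block $1-U$ is rejected.
An empty block gives an empty set. We form the ladder of $A_\lt$ with $U$ as the
variable and that of $A_\rt$ with $1-U$ as the variable. Put
$g_\lt=a\gamma(A_\lt)$ and $g_\rt=b\gamma(A_\rt)$. By \eqref{eq:tail} and
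Lemma~\ref{lem:ladder}, $\FDR/h\le a+g_\lt+b+g_\rt$, that is,
\begin{equation}\label{eq:excess}
 \frac{\FDR-q}h\le g_\lt+g_\rt-\ell.
\end{equation}

\begin{proposition}\label{prop:rank-bound}
If $\ell=0$, then $\FDR\le q$. If $\ell\ge1$, then
\begin{equation}\label{eq:gains}
 g_\lt\le\frac{ac\,\ell}{ac+\ell},\qquad g_\rt\le\frac{bd\,\ell}{bd+\ell},
\end{equation}
and therefore
\begin{equation}\label{eq:master}
 \frac{\FDR-q}h\le\ell\,\frac{abcd-\ell^2}{(ac+\ell)(bd+\ell)}.
\end{equation}
\end{proposition}

\begin{proof}
The only exceptional coordinates that can be rejected on $A_\lt$ are the $c$
nonincreasing alternatives. By Lemma~\ref{lem:ladder}, the ladder
$r_0<\cdots<r_k$ of $A_\lt$ has $k\le c$. If $k=0$, then $g_\lt=0$. Otherwise,
put $\delta_j=r_j-r_{j-1}$ for $1\le j\le k$ and $\delta_j=0$ for $k<j\le c$.
The ladder lies in $[a,a+\ell]$ by \eqref{eq:tail}, so $r_j\ge a+\delta_j$ for
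$1\le j\le k$, and $\sum_j\delta_j\le\ell$. Since $x\mapsto ax/(a+x)$ is
increasing and concave, Jensen's inequality gives
\[
 g_\lt\le\sum_{j=1}^c\frac{a\delta_j}{a+\delta_j}
 \le c\,\frac{a\ell/c}{a+\ell/c}=\frac{ac\,\ell}{ac+\ell}.
\]
Reflection gives the bound on $g_\rt$, and substitution in \eqref{eq:excess}
gives \eqref{eq:master}. If $\ell=0$, both ladders have $k=0$, and the right
side of \eqref{eq:excess} is zero.
\end{proof}

\subsection{Dimensions up to eight}

\begin{theorem}\label{thm:main}
Let $0<q<1/2$. Then $f_K^{(1)}(q)=q$ for $1\le K\le7$, and
$f_8^{(1)}(q)=21q/20$.
\end{theorem}

\begin{proof}
The lower bounds are in \eqref{eq:trivial} and Proposition~\ref{prop:example}.
For the upper bounds, consider a rank-one model with $\FDR>q$.
Proposition~\ref{prop:rank-bound} gives $abcd>\ell^2\ge4cd$. Hence $c,d\ge1$ and
$ab>4$, so that $\ell\ge2$ and $m_0\ge5$.

Suppose that $K=8$, so $(m_0,\ell)$ is $(5,3)$ or $(6,2)$. Put $z=\sqrt{abcd}$.
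The inequality of arithmetic and geometric means gives $z\le m_0\ell/4$ and
$(ac+\ell)(bd+\ell)\ge(z+\ell)^2$. Since $z>\ell$, \eqref{eq:master} yields
\[
 \frac{\FDR-q}h\le\ell\,\frac{z-\ell}{z+\ell}
 \le\ell\,\frac{m_0-4}{m_0+4}\le\max\left\{\frac13,\frac25\right\}.
\]
As $h=q/8$, this says that $\FDR\le21q/20$.

Suppose that $K\le7$. Up to reflection, we must have $(a,b,c,d)=(2,3,1,1)$. Then
$g_\lt\le1$ by \eqref{eq:gains} and $g_\lt+g_\rt>2$ by \eqref{eq:excess}, so
$g_\rt>1$. A ladder contained in $\{4,5\}$ would give $g_\rt\le3/5$. Hence, at
some value $U\ge1-q$, BH rejects the three copies of $1-U$ and nothing else. The
nonincreasing alternative exceeds $4h$ there, since otherwise $R\ge4$. By
monotonicity, it exceeds $4h$ on all of $A_\lt$, where $R\le4$. Thus no
exceptional coordinate is rejected on $A_\lt$, and $g_\lt=0$ by
Lemma~\ref{lem:ladder}. Now \eqref{eq:gains} gives $g_\lt+g_\rt\le6/5<2$, a
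contradiction.
\end{proof}

\begin{remark}
The last paragraph cannot be replaced by separate bounds on the two tails. Take
$K=7$, $a=2$, and $b=3$. Let both alternatives equal $4h$ for $U\le1/2$ and $5h$
for $U>1/2$, except that the first equals one for $U\le2h$ and the second equals
one for $U\ge1-3h$. Each alternative is monotone within each tail, yet the FDR
is $(2+1+3+6/5)h=36q/35$.
\end{remark}

\subsection{The best constant over all dimensions}

Let $\omega=0.5671\ldots$ solve $\omega e^\omega=1$, so that
$\log(1/\omega)=\omega$.

\begin{theorem}\label{thm:sharp}
Let $0<q<1/2$. For each $K$, the supremum of $\FDR/q$ over models with true
nulls equal to $U$ or $1-U$ and arbitrary alternatives is strictly below
$2\omega$. Moreover, $f_K^{(1)}(q)/q\to2\omega$ as $K\to\infty$, uniformly in
$q$. In particular, $\sup_Kf_K^{(1)}(q)/q=2\omega$.
\end{theorem}

\begin{proof}
The inequality $\log(\omega y)\le\omega y-1$ can be written as
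$1+\log y\le\omega(1+y)$. For $a\ge1$, \eqref{eq:tail} shows that the block $U$
is rejected only if $\max\{a,\lceil U/h\rceil\}\le R\le a+\ell$. Its
contribution to $\FDR/h$ is therefore at most
\[
 a\left(1+\sum_{r=a+1}^{a+\ell}\frac1r\right)
 \le a\left(1+\log\frac{a+\ell}a\right)\le\omega(2a+\ell).
\]
The first inequality is strict if $\ell\ge1$, and the second is strict if
$\ell=0$. An empty block contributes zero, which is at most $\omega\ell$. Adding
the two blocks bounds $\FDR/h$ by a number that depends only on $(a,b,\ell)$ and
is strictly below $2\omega K$. There are finitely many such triples for each
$K$, which proves the first assertion.

For large $K$, apply Proposition~\ref{prop:example} with
$a=\lfloor K\omega/(1+\omega)\rfloor$ and $m=\lfloor K/2\rfloor-a$. Then
$(a+2m)/a\to1/\omega$, and
\[
 \sum_{j=1}^m\frac2{a+2j}=\log\frac{a+2m}a+O(1/a)\longrightarrow\omega.
\]
The right side of \eqref{eq:example} does not depend on $q$, and it tends to
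$\frac{2\omega}{1+\omega}(1+\omega)=2\omega$.
\end{proof}

\begin{remark}
As observed by \citet{LyuWang2026}, the upper bounds only need the true-null
coordinates to have rank one. To see this, regress the other coordinates on $Z$
and condition on the residuals. Each alternative is then monotone in $U$, and
the bounds hold conditionally.
\end{remark}

\section{Conclusion}

The exact rank-one bounds up to dimension eight and the uniform Simes bound rest
on the same fact: the ladder of rejection counts can rise only once for each
rejected exceptional p-value. In the rank-one class, this gives the inequality
\eqref{eq:master}, which identifies the value $21q/20$. Under the global null,
it confines the excess over $q$ to the event that a negatively correlated pair
is jointly small. We have not revisited the stability theorem or the bound under
nonpositive correlations in \citet{LyuWang2026}, which play no part in
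\eqref{eq:intro-rank} or \eqref{eq:intro-global}. Our arguments do not decide
whether $f_K=s_K$ for $4\le K\le7$.

\section*{Statement on AI use}
The proofs and the text of this paper were produced by an AI system.

\end{document}
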